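\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\problem}[1]{\textsf{#1}}
\newcommand{\LEC}{\problem{List Edge Coloring}}
\newcommand{\EC}{\problem{Edge Coloring}}
\newcommand{\DR}{\problem{Disjoint Representatives}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}

\title{If List Edge Coloring is Exponentially Hard under a Hypothesis,\\ then the Hypothesis is False}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulikov and Mihajlin proved that a fine-grained reduction from SAT, $3$-SUM, or APSP
cannot give an $\alpha^{n^2}$ lower bound for Edge Coloring without refuting the
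hypothesis it starts from. Their argument needs a self-reducible source problem and a
target whose input has $O(n^2)$ bits. Does the barrier remain when each edge has its own
list of colors, so that the input is much longer? We show that it does, for every source
problem, and already for the smaller bound $\alpha^m$, where $m$ is the number of edges.
The reason is a deterministic algorithm for List Edge Coloring with running time
$2^{O(m/\log^{1/2-\delta}m)}$, up to a factor nearly linear in the input length, for every
$\delta>0$. It combines the recent subexponential algorithms for $k$-SAT with a
sparsification theorem based on exterior algebra. An exponent of logarithm above $1/2$
would improve the known bound for sparse $3$-SAT.
\end{abstract}

\section{Overview of New Results}

A fine-grained reduction $(P,p)\le(Q,r)$ turns a polynomial improvement over the running
time~$r$ for~$Q$ into a polynomial improvement over the running time~$p$ for~$P$. Such
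reductions are the usual way of proving conditional lower bounds. Kulikov and
Mihajlin~\cite{KM} found a limit on what they can prove. Suppose that $P$ is efficiently
self-reducible and that $Q$ can be solved in time $2^{O(s)}$, where $s$ is the bit-length
of the input. Then a reduction $(P,p)\le(Q,\gamma^s)$ with $\gamma>1$ already gives a faster
algorithm for~$P$, because all answers of the oracle fit into a precomputed table. A graph
on $n$ nodes takes $O(n^2)$ bits. Hence, an $\alpha^{n^2}$ lower bound for \EC{} under the
Strong Exponential Time Hypothesis (SETH) would refute SETH.

In the \LEC{} problem, the input is a loopless multigraph with $n$ nodes and $m$ edges, and
a list of colors for every edge. The task is to pick a color from every list so that edges
with a common endpoint get different colors. \EC{} is the case of equal lists. The table
argument does not reach this problem: in a dense graph, even lists of constant size take
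order $n^2\log n$ bits. Nor does it reach the bound $\alpha^m$ for \EC{} itself, since a
sparse graph takes order $m\log m$ bits. We extend the barrier to both cases and drop the
assumption of self-reducibility.

\begin{restatable}{theorem}{barrier}\label{thm:barrier}
Let $P$ be any problem, let $p$ be an unbounded non-decreasing function, and let
$\alpha>1$. If $(P,p(t))\le(\LEC,\alpha^m)$, then $P$ can be solved in time
$O(p(t)^{1-\varepsilon})$ for some $\varepsilon>0$. The same holds for the bound
$\alpha^{n^2}$ on graphs without parallel edges.
\end{restatable}

The freedom to choose~$P$ matters at present. The Exponential Time Hypothesis (ETH), and
with it SETH for clauses of bounded width, was refuted in October
2026~\cite{Ope26,Cla26,MP26}. Theorem~\ref{thm:barrier} applies to SAT with clauses of
unbounded width, and to any other running-time hypothesis that may replace SETH. We derive
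it from an algorithm that uses this refutation.

\begin{restatable}{theorem}{coloring}\label{thm:coloring}
Fix $0<\delta<1/2$. Given an instance of \LEC{} of bit-length~$s$ and an integer
$2\le\ell\le m$, one can decide deterministically whether some $\ell$ edges can be properly
colored from their lists in time
\[2^{O(\ell/\log^{1/2-\delta}\ell)}\cdot\widetilde O(s)\,.\]
In particular, \LEC{} can be solved in time $2^{o(m)}\cdot\widetilde O(s)$, and in time
$2^{O(n^2/\log^{1/2-\delta}n)}\cdot\widetilde O(s)$ on graphs without parallel edges.
\end{restatable}

There is no restriction on the number of colors or on the sizes of the lists. The theorem
covers, for example, precoloring extension and the completion of partial Latin squares. It
also gives the chromatic index in time $2^{o(n)}$ for all graphs of average degree at most
$\log^c n$, where $c<1/2$.

Only one feature of edge coloring is used: giving color~$c$ to an edge $uv$ occupies a
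bounded number of resources, namely $(u,c)$ and $(v,c)$. In the $k$-\DR{} problem, one is
given nonempty families $\F_1,\dots,\F_m$ of sets of size at most~$k$, and asks for
pairwise disjoint sets $A_1\in\F_1,\dots,A_m\in\F_m$. The universe can be arbitrarily
large. Thus, while the barrier of~\cite{KM} concerns bounds exponential in the number of
input bits, the next theorem concerns bounds exponential in the number of choices to be
made.

\begin{restatable}{theorem}{packing}\label{thm:packing}
Fix $k\ge1$ and $0<\delta<1/2$. An instance of $k$-\DR{} with $m\ge2$ families and
bit-length~$s$ can be solved deterministically in time
$2^{O(m/\log^{1/2-\delta}m)}\cdot\widetilde O(s)$.
\end{restatable}

The direct encoding of this problem as a formula spends about $\log m$ variables on each
choice, whereas the new SAT algorithms save only a factor of about $\sqrt{\log m}$ in the
exponent. We close this gap by shrinking the families first. This step does not depend on
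any SAT algorithm, and it works for linear independence in place of disjointness. Call a
$k$-tuple of vectors from $\mathbb F^{km}$ a \emph{block}. Given families
$\F_1,\dots,\F_m$ of blocks, a \emph{solution} is a choice of one block from each family
such that the $km$ chosen vectors form a basis. A \emph{subinstance} is obtained by
deleting blocks.

\begin{restatable}{theorem}{sparsification}\label{thm:sparse}
Fix $k\ge1$. Given $m$ families of blocks over a field~$\mathbb F$ and an integer $q$ with
$3(k+1)\le q\le m$, one can deterministically compute $2^{O(m\log q/q)}$ subinstances,
each with at most $9(k+1)q^km$ blocks in total, such that the input has a solution if and
only if one of the subinstances does. The algorithm makes $2^{O(m\log q/q)}$ operations per
input block.
\end{restatable}

\subsection{Known Algorithms and Barriers}

Inclusion--exclusion on the line graph solves \LEC{} in time
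$2^m s^{O(1)}$~\cite{BHK09}. For \EC, Akmal and Koana~\cite{AK25} improved this to
$2^{m-3n/5}n^{O(1)}$. On the side of barriers, Belova et al.~\cite{BGKMS23} showed that
exponential lower bounds under SETH for many problems, including graph coloring, would
imply new circuit lower bounds. Braulov et al.~\cite{BCKM26} discuss the barrier
of~\cite{KM} in the range between $2^{s/\log s}$ and~$2^s$, which is where the bounds of
Theorem~\ref{thm:barrier} for sparse graphs begin.

The closest work is on sparsification after the refutation of ETH. Koana, Kumabe, and
Nederlof~\cite{KKN26} and Chen, Mao, and Zhang~\cite{CMZ26} gave algorithms for
\problem{$k$-Set Cover} that are subexponential in the size of the universe. The
paper~\cite{KKN26} and that of Ajaykrishnan et al.~\cite{ELSX26} also treat Hamiltonicity;
see~\cite{KPSXZ26} for parameterized problems. The plan of sparsifying while keeping just
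one solution, and then calling the SAT algorithm, is due to these works. So is the use of
containers for this purpose~\cite{KKN26}. When the total number of colors is $O(m/n)$, a
bound $2^{o(m)}$ for \LEC{} can be derived from their set cover algorithms. Random hashing
of the universe, as in color coding~\cite{AYZ95}, is a way to extend this to more colors.
Theorem~\ref{thm:sparse} instead gives a direct deterministic argument in which the
universe plays no role and which applies to arbitrary vectors.

Its proof joins two known tools. Exterior products are used as in the theory of
representative families~\cite{Lov77,FLPS16}, and the choice of a greedy basis that is
closed under subsets is the idea behind standard monomials and algebraic
shifting~\cite{Kal02}. Containers are defined through a weighted count of faces, in the
manner of the hard-core container algorithm of Campos and Samotij~\cite{CS24}.

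\subsection{How Far the Bound Can Be Improved}

Kowalik and Soca{\l}a~\cite{KS18} gave a polynomial-time reduction from $3$-SAT with $N$
variables, each occurring at most four times, to \LEC{} on a simple graph with
$O(\sqrt N)$ nodes. Therefore, a bound $2^{O(n^2/\log^c n)}$ for \LEC{} gives a bound
$2^{O(N/\log^c N)}$ for these formulas. No such bound is known for any $c>1/2$, and
Theorem~\ref{thm:coloring} attains every $c<1/2$. Similarly, a bound
$2^{O(n^{2-\varepsilon})}$ would refute the Satisfiability Hypothesis of Stearns and
Hunt~\cite{SH90}. Kowalik and Soca{\l}a concluded that ETH rules out the running time
$2^{o(n^2)}$ for \LEC. Corollary~\ref{cor:eth} below is a converse: the failure of ETH, in
its qualitative form, is enough for the running time $2^{\varepsilon n^2}$ for every
$\varepsilon>0$.

The reduction of~\cite{KS18} needs lists. Without lists, the natural goal is the running
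time $2^{o(n)}$ for all graphs. We do not reach this goal: we obtain it only in the range
of degrees stated above, and for dense graphs without lists we do not claim that
Theorem~\ref{thm:coloring} is close to optimal.

\section{General Setting}

Logarithms are binary, $[b]=\{1,\dots,b\}$, and $\widetilde O(s)=s\log^{O(1)}s$. Running
times refer to a random access machine. Hidden constants may depend on $k$ and~$\delta$.

\subsection{Fine-grained Reductions}

\begin{definition}\label{def:fg}
We write $(P,p(t))\le(Q,r(t))$ if for every $\varepsilon>0$ there are $\eta>0$ and an
algorithm for~$P$ with an oracle for~$Q$ that behaves as follows on inputs of size~$t$. It
runs in time $O(p(t)^{1-\eta})$, and the sizes $t_1,t_2,\dots$ of its queries, which may be
adaptive, satisfy
\[\sum_i r(t_i)^{1-\varepsilon}=O\bigl(p(t)^{1-\eta}\bigr)\,.\]
\end{definition}

The running time includes writing down each query. The size of an instance of \LEC{} is
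its number of edges or nodes, as indicated by the bound, and not its bit-length.

\subsection{Subexponential Algorithms for SAT}

We use the following result as a black box.

\begin{fact}[\cite{Ope26,Cla26}]\label{fact:sat}
For every fixed $w$, satisfiability of a CNF formula with $N$ variables and clauses of
width at most~$w$ can be decided deterministically in time
$2^{O(N\log\log N/\sqrt{\log N})}$, up to a factor polynomial in the length of the formula.
\end{fact}

Theorem~\ref{thm:barrier} needs only the weaker statement that ETH is false, that is,
$3$-SAT can be solved in time $O(2^{\varepsilon N})$ for every $\varepsilon>0$. An
elementary proof of this is given in~\cite{MP26}.

\subsection{Selections and Exterior Products}

Consider families $\F_1,\dots,\F_m$ of blocks. Blocks of different families are regarded as
different objects. A \emph{selection} is a set of blocks with at most one block from each
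family. Its \emph{type} is the set of indices of the families that it meets.

For a selection $S$ with $t$ blocks, let $\omega_S$ be the exterior product of its $kt$
vectors, listed in the order of the families. In coordinates, $\omega_S$ is the list of
all $\binom{km}{kt}$ maximal minors of the matrix formed by these vectors, and
$\omega_\emptyset=1$. We need two standard properties. First, $\omega_S\ne0$ if and only if
the vectors of~$S$ are linearly independent. Second, if $S$ and $R$ have disjoint types,
then $\omega_{S\cup R}=\pm\,\omega_S\wedge\omega_R$, where $\wedge$ is bilinear.

Order each family as it is listed in the input. For distinct selections $S,S'$ of the same
type, write $S\prec S'$ if, in the first family where they differ, the block of~$S$ comes
earlier. If the type of~$R$ is disjoint from their type, then
\begin{equation}\label{eq:order}
S\prec S'\quad\Longrightarrow\quad S\cup R\prec S'\cup R\,.
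\end{equation}

\begin{definition}
A selection $S$ is \emph{standard} if $\omega_S$ does not lie in the linear span of the
vectors $\omega_{S'}$ with $S'\prec S$. (The span of the empty set is $\{0\}$.)
\end{definition}

\section{Sparsifying the Families}

In this section, we prove Theorem~\ref{thm:sparse}. The idea is to aim at one particular
solution, the first in the order~$\prec$. All its subsets are standard. For dimension
reasons, there are few small standard selections, so we can list them all. We then guess a
small part~$F$ of the solution and keep only the blocks that extend~$F$ in many standard
ways. Few blocks can pass this test. On the other hand, if a block of the solution fails
it, then adding this block to~$F$ halves the weighted number of extensions, and this cannot
happen many times.

\begin{lemma}\label{lem:standard}
Standard selections have the following properties.
\begin{enumerate}
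\item If there is a solution, then the $\prec$-first solution is standard.
\item Every subset of a standard selection is standard.
\item There are at most $\binom{(k+1)m}{(k+1)t}$ standard selections of size~$t$.
\item Let $1\le T\le m$ and $B=\sum_{t=0}^{T}\binom{(k+1)m}{(k+1)t}$. All standard
selections of size at most~$T$ can be listed with $(Bm)^{O(1)}$ operations per input block.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $S$ is the first solution, then $\omega_S\ne0$, and $\omega_{S'}=0$ for all
$S'\prec S$.

(2) Let $S$ be the disjoint union of $X$ and~$R$, where $X$ is not standard. Then
$\omega_X=\sum_{X'\prec X}c_{X'}\omega_{X'}$ for some scalars $c_{X'}$. Multiplying by
$\omega_R$, we get
\[\omega_S=\sum_{X'\prec X}\pm\, c_{X'}\,\omega_{X'\cup R}\,.\]
By~\eqref{eq:order}, every $X'\cup R$ precedes~$S$. Hence, $S$ is not standard.

(3) The vectors $\omega_S$ of the standard selections of a given type are linearly
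independent: in a nontrivial dependence, the last selection involved would not be standard.
So a type of size~$t$ has at most $\binom{km}{kt}$ standard selections. There are
$\binom mt$ such types, and $\binom mt\binom{km}{kt}\le\binom{(k+1)m}{(k+1)t}$.

(4) By induction along~$\prec$, every $\omega_S$ lies in the span of the vectors
$\omega_{S'}$ with $S'$ standard and $S'\preceq S$. Thus, $S$ is standard if and only if
$\omega_S$ is outside the span of the vectors of the \emph{standard} selections
preceding~$S$. Consequently, from any list of candidates that contains all standard
selections of a given type, we can extract them by Gaussian elimination: go through the
candidates in increasing order, and keep a candidate if its vector is outside the span of
the vectors kept so far.

For $t=1$, the candidates are the input blocks, which are already in order. For
$t=2,\dots,T$, the candidates are the selections obtained by adding a standard block to a
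standard selection of size $t-1$. By~(2), they include all standard selections of size~$t$,
and by~(3), there are at most $B^2$ of them. Every vector involved has
$\binom{km}{kt}\le B$ coordinates, and each coordinate is a determinant of order at
most~$km$. This gives the stated bound.
\end{proof}

\sparsification*

\begin{proof}
Put
\[T=\left\lceil\frac{2(k+1)m}{q}\right\rceil\qquad\text{and}\qquad\lambda=q^{-(k+1)}\,.\]
Since $3(k+1)\le q\le m$, we have $m/q\le T\le 3(k+1)m/q\le m$. Let $\K$ be the set of all
standard selections of size at most~$T$. The number $B$ from Lemma~\ref{lem:standard}
satisfies
\[|\K|\le B\le\left(\frac{em}{T}\right)^{(k+1)T}\le(eq)^{3(k+1)^2m/q}=2^{O(m\log q/q)}\,.\]
Also, $\log m\le m\log q/q$, because $\log x/x$ decreases for $x\ge3$. So
Lemma~\ref{lem:standard}(4) lists $\K$ within the required time.

For a set $X$ of blocks, define
\[Z(X)=\sum_{S\in\K,\ S\supseteq X}\lambda^{|S|-|X|}\,.\]
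Note that $Z(X)\ge1$ for $X\in\K$, and $Z(X)=0$ otherwise. For each $F\in\K$ with $|F|<T$,
the algorithm outputs the subinstance whose set of blocks is
\[C(F)=F\cup\bigl\{a\notin F\colon Z(F\cup\{a\})\ge Z(F)/2\bigr\}\,.\]
There are at most $B$ subinstances, and they are computed from $\K$ with $(Bm)^{O(1)}$
operations.

First, we bound their size. Exchanging the order of summation gives
\[\sum_{a\notin F}Z(F\cup\{a\})
=\sum_{S\in\K,\ S\supseteq F}|S\setminus F|\cdot\lambda^{|S|-|F|-1}
\le\frac T\lambda\cdot Z(F)\,.\]
Since $Z(F)>0$, at most $2T/\lambda$ terms on the left are as large as $Z(F)/2$. Therefore,
\[|C(F)|\le T+2Tq^{k+1}\le3Tq^{k+1}\le9(k+1)q^km\,.\]

A solution of a subinstance is a solution of the input. Conversely, assume that the input
has a solution, and let $S^*$ be the first one. By Lemma~\ref{lem:standard}(3) and the
binomial theorem,
\begin{equation}\label{eq:total}
Z(\emptyset)\le\sum_{t=0}^{T}\binom{(k+1)m}{(k+1)t}q^{-(k+1)t}
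\le\left(1+\frac1q\right)^{(k+1)m}\le e^{(k+1)m/q}<2^T\,.
\end{equation}
Let $F$ be an inclusion-maximal subset of~$S^*$ such that
\begin{equation}\label{eq:halving}
|F|\le T\qquad\text{and}\qquad Z(F)\le2^{-|F|}\,Z(\emptyset)\,.
\end{equation}
It exists because the empty set satisfies~\eqref{eq:halving}. By parts (1) and~(2) of
Lemma~\ref{lem:standard}, $F\in\K$, so $Z(F)\ge1$. Together with~\eqref{eq:total}
and~\eqref{eq:halving}, this gives $|F|<T$. Hence, $C(F)$ is one of the outputs. For every
$a\in S^*\setminus F$, the set $F\cup\{a\}$ has size at most~$T$, so by the maximality
of~$F$ it violates the second condition in~\eqref{eq:halving}:
\[Z(F\cup\{a\})>2^{-|F|-1}\,Z(\emptyset)\ge Z(F)/2\,.\]
Thus, $S^*\subseteq C(F)$.
\end{proof}

\section{Impossibility of Exponential Lower Bounds for List Edge Coloring}

It remains to pass from sets to vectors, and from a sparse instance to a formula. After
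sparsification, an average family has polylogarithmically many sets. One variable per set
would still be too many. So we name each set by a constant number of digits and spend one
variable on each possible value of each digit. The clauses become wider, but their width
stays constant, and Fact~\ref{fact:sat} allows any number of them.

\begin{lemma}\label{lem:encoding}
Fix $k,w\ge1$. Given an instance of $k$-\DR{} with $m$ families and bit-length~$s$, and an
integer $q$ with $3(k+1)\le q\le m$, one can compute $2^{O(m\log q/q)}$ CNF formulas in time
$2^{O(m\log q/q)}\cdot\widetilde O(s)$ such that the instance has a solution if and only if
one of the formulas is satisfiable. Each formula has $O(mq^{k/w})$ variables, length
$m^{O(1)}$, and clauses of width at most $\max\{3,2w\}$. The hidden constants depend only
on $k$ and~$w$.
\end{lemma}

\begin{proof}
Create $k$ new elements for each family, and use them to pad the sets of that family to
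size exactly~$k$. This does not change which sets of different families intersect. Rename
the elements as $1,\dots,u$, where $u=O(s)$, and find a prime $\pi$ with $u<\pi\le2u$ by a
sieve. Represent an element~$x$ by the vector
\[(1,x,x^2,\dots,x^{km-1})\in\mathbb F_\pi^{km}\,.\]
Every set becomes a block. By the Vandermonde determinant, $km$ such vectors form a basis
if and only if the corresponding elements are distinct. So the two instances have the same
solutions. Apply Theorem~\ref{thm:sparse}; each field operation takes time
$\log^{O(1)}s$. Discard the subinstances that have an empty family.

Consider a remaining subinstance. Let $d_i$ be the size of its $i$th family, so that
$\sum_i d_i\le Dm$ for $D=9(k+1)q^k$. Let $b_i=\lceil d_i^{1/w}\rceil$, and fix a
surjection $\varphi_i$ from $[b_i]^w$ onto the $i$th family. For $i\in[m]$, $h\in[w]$, and
$a\in[b_i]$, introduce a variable $x_{i,h,a}$. The formula has two kinds of clauses.
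\begin{itemize}
\item For every $i$ and~$h$, the clause $\bigvee_{a\in[b_i]}x_{i,h,a}$. We split it in the
usual way into clauses of width at most three, using at most $b_i$ new variables.
\item For all $i\ne j$, all $a\in[b_i]^w$, and all $a'\in[b_j]^w$ such that
$\varphi_i(a)\cap\varphi_j(a')\ne\emptyset$, the clause
\[\bigvee_{h\in[w]}\neg x_{i,h,a_h}\ \vee\ \bigvee_{h\in[w]}\neg x_{j,h,a'_h}\,.\]
\end{itemize}
Given disjoint representatives, choose a preimage under~$\varphi_i$ of the $i$th one, and
make $x_{i,h,a}$ true exactly when the $h$th digit of this preimage is~$a$. This extends to
a satisfying assignment. Conversely, given a satisfying assignment, choose for all $i$
and~$h$ a value~$a$ for which $x_{i,h,a}$ is true. These values name one set in each
family, and the clauses of the second kind make the named sets pairwise disjoint.

By the concavity of $y\mapsto y^{1/w}$, the number of variables is at most
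\[2w\sum_{i=1}^m b_i\le2wm\bigl(1+D^{1/w}\bigr)=O(mq^{k/w})\,.\]
Since $b_i^w\le2^wd_i$ and $q\le m$, the formula has length $m^{O(1)}$.
\end{proof}

In the proofs below, we may assume that $m$ exceeds any given constant: adding a family
that consists of a single new one-element set does not change the answer.

\packing*

\begin{proof}
Apply Lemma~\ref{lem:encoding} with $q=\lceil\log m\rceil$ and $w=\lceil2k/\delta\rceil$. It
produces $2^{O(m\log\log m/\log m)}$ formulas of constant width, each with
$O(m\log^{\delta/2}m)$ variables. By Fact~\ref{fact:sat}, each of them is solved in time
\[2^{O\left(m\cdot\log^{\delta/2}m\cdot\log\log m/\sqrt{\log m}\right)}
=2^{O(m/\log^{1/2-\delta}m)}\,.\]
This bound absorbs the number of formulas.
\end{proof}

\coloring*

\begin{proof}
Let $\F$ consist of the sets $\{e,(u,c),(v,c)\}$, where $e=uv$ is an edge and $c$ is a
color from its list. Two such sets are disjoint exactly when they belong to different edges
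and do not give the same color to two edges with a common endpoint. Hence, some $\ell$
edges can be properly colored if and only if $\ell$ copies of~$\F$ have disjoint
representatives. If $\F$ is empty, the answer is no. Otherwise, apply
Theorem~\ref{thm:packing} with $k=3$ to this instance, whose length is
$\ell\cdot\widetilde O(s)$. For the last claim, take $\ell=m$, and note that $m\le n^2$
when there are no parallel edges.
\end{proof}

The next statement does not use Fact~\ref{fact:sat}.

\begin{corollary}\label{cor:eth}
If $3$-SAT can be solved in time $O(2^{\varepsilon N})$ for every $\varepsilon>0$, then
\LEC{} can be solved in time $2^{\gamma m}\cdot\widetilde O(s)$ for every $\gamma>0$.
\end{corollary}

\begin{proof}
Take the instance from the previous proof with $\ell=m$, and apply
Lemma~\ref{lem:encoding} with $k=3$ and $w=1$. Choose a constant~$q$ so large that the
factor $2^{O(m\log q/q)}$ is at most $2^{\gamma m/3}$. The formulas are in $3$-CNF and have
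at most $Cm$ variables for a constant $C=C(q)$. Solve each of them with
$\varepsilon=\gamma/(3C)$. The remaining factor $2^{\gamma m/3}$ absorbs the factors
polynomial in~$m$.
\end{proof}

\barrier*

\begin{proof}
Use Definition~\ref{def:fg} with $\varepsilon=1/2$, and let $\eta$ be the resulting
constant. Write $p=p(t)$, where $t$ is large. Suppose that the $i$th query has $m_i$ edges
and bit-length~$s_i$. We have $\alpha^{m_i/2}=O(p^{1-\eta})$, so $m_i\le c\log p$ for a
constant~$c$. The same inequality holds for the bound $\alpha^{n^2}$, since a graph with
$n$ nodes and no parallel edges has at most $n^2$ edges. The reduction writes down its
queries, so $\sum_i s_i=O(p^{1-\eta})$.

The assumption of Corollary~\ref{cor:eth} holds by Fact~\ref{fact:sat}. Answer the queries
with the algorithm of that corollary for $\gamma=\eta/(4c)$. The total time is
\[O(p^{1-\eta})+\sum_i2^{\gamma m_i}\cdot\widetilde O(s_i)
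\le p^{\eta/4}\cdot\widetilde O(p^{1-\eta})=O(p^{1-\eta/2})\,.\qedhere\]
\end{proof}

\end{document}
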